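\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}_\mu}
\newcommand{\mscc}{\mathscr{C}}
\newcommand{\mscd}{\mathscr{D}}
\newcommand{\mcll}{\mathcal{L}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Dif}{\mathrm{D}}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}

\title[Dimension of local stable and unstable sets]
{A short proof of the dimension bound for local stable and unstable sets of positive entropy $C^1$ systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A35, 37C45, 37D25}

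\begin{abstract}
Feng, Gao, Huang and Lian proved that, for an ergodic measure of a $C^1$ diffeomorphism, almost every local unstable set has Hausdorff dimension at least the entropy divided by the maximal Lyapunov exponent. We give a short proof of their theorem in its general form, for homeomorphisms of compact metric spaces. An elementary inequality for conditional expectations and a product bound for the number of itineraries take the place of the conditional Shannon--McMillan--Breiman theorem and the local entropy formula.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

For a $C^{1+\alpha}$ diffeomorphism of a compact manifold, Pesin theory \cite{Pe} provides stable and unstable manifolds through almost every point of a hyperbolic measure. This fails in the $C^1$ category. Pugh \cite{Pu} exhibited the failure along one orbit. Bonatti, Crovisier and Shinohara \cite{BCS} found locally generic $C^1$ diffeomorphisms with a hyperbolic measure on whose support all stable and unstable sets are single points. These measures have zero entropy, and Feng, Gao, Huang and Lian \cite{FGHL} showed that positive entropy forces the stable and unstable sets to have positive Hausdorff dimension. The aim of this paper is to give a simpler proof of their result.

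A \emph{topological dynamical system} (TDS) is a pair $(X,T)$ in which $T$ is a homeomorphism of a compact metric space $(X,d)$. For $\delta>0$, the \emph{$\delta$-unstable set} of a point $x$ is
\[
W^u_\delta(x,T):=\Big\{y\in X:\ \sup_{n\ge0}d(T^{-n}x,T^{-n}y)\le\delta,\ \ \lim_{n\to+\infty}d(T^{-n}x,T^{-n}y)=0\Big\},
\]
and its \emph{$\delta$-stable set} is $W^s_\delta(x,T):=W^u_\delta(x,T^{-1})$. We write $\dim_H$ for Hausdorff dimension, $h_\mu(T)$ for the entropy of an invariant measure $\mu$, and $\log^+=\max\{\log,0\}$. If $f$ is a $C^1$ diffeomorphism of a compact Riemannian manifold $M$ preserving $\mu$, its \emph{maximal Lyapunov exponent} is
\begin{equation}\label{eq:chi C1}
\chi_\mu(f):=\lim_{n\to+\infty}\frac1n\int_M\log^+\|\Dif f^n(x)\|\dif\mu(x).
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{FGHL}}]\label{thm:C1}
Let $f$ be a $C^1$ diffeomorphism of a smooth compact Riemannian manifold $M$, and let $\mu$ be an ergodic invariant Borel probability measure with $h_\mu(f)>0$. For every $\delta>0$ and $\mu$-a.e.\ $x\in M$,
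\[
\dim_H W^u_\delta(x,f)\ge\frac{h_\mu(f)}{\chi_\mu(f)}
\quad\text{and}\quad
\dim_H W^s_\delta(x,f)\ge\frac{h_\mu(f)}{\chi_\mu(f^{-1})}\,.
\]
\end{thm}

This is a special case of a theorem on TDS, which is the statement we shall prove. Let $B(x,r)$ be the open ball with center $x$ and radius $r$. With the convention $\sup\varnothing=0$, the \emph{pointwise Lipschitz constant} of $T^n$ is
\[
\mcll_n(x):=\lim_{r\searrow0}\ \sup_{y\in B(x,r)\setminus\{x\}}\frac{d(T^nx,T^ny)}{d(x,y)}\in[0,+\infty].
\]

\begin{thm}[{\cite[Theorem 1.2]{FGHL}}]\label{thm:TDS}
Let $\mu$ be an ergodic invariant Borel probability measure of a TDS $(X,T)$, with $h_\mu(T)>0$. Assume that for some $r_0>0$,
\begin{equation}\label{eq:Lip}
\int_X\log^+\Big(\sup_{y\in B(x,r_0)\setminus\{x\}}\frac{d(Tx,Ty)}{d(x,y)}\Big)\dif\mu(x)<\infty .
\end{equation}
Then the limit
\begin{equation}\label{eq:chi}
\chi_\mu(T):=\lim_{n\to+\infty}\frac1n\int_X\log^+\mcll_n\dif\mu
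\end{equation}
exists and is finite, and for every $\delta>0$,
\begin{equation}\label{eq:main}
\dim_H W^u_\delta(x,T)\ge\frac{h_\mu(T)}{\chi_\mu(T)}\,,\quad\mu\text{-a.e. }x\in X.
\end{equation}
\end{thm}

\begin{rmk}\mbox{}
\begin{enumerate}
\item The cases $h_\mu(T)=\infty$ and $\chi_\mu(T)=0$ are included. In both, \eqref{eq:main} says that the dimension is infinite.
\item When $T^{-1}$ satisfies \eqref{eq:Lip}, the theorem bounds $\dim_H W^s_\delta(x,T)$ from below by $h_\mu(T)/\chi_\mu(T^{-1})$, because $h_\mu(T^{-1})=h_\mu(T)$.
\end{enumerate}
\end{rmk}

To deduce Theorem~\ref{thm:C1}, note that $f$ is Lipschitz, so \eqref{eq:Lip} holds. In normal coordinates at $x$ and $f^n(x)$ one sees that $\mcll_n(x)=\|\Dif f^n(x)\|$, so \eqref{eq:chi} agrees with \eqref{eq:chi C1}. The same is true of $f^{-1}$, and Theorem~\ref{thm:TDS} gives both inequalities.

The proof in \cite{FGHL} goes through an exact local entropy formula for conditional measures on unstable sets \cite[Theorem 1.3]{FGHL}. That formula rests on a conditional Shannon--McMillan--Breiman theorem, derived from the lemmas of Chung and Breiman, on a lemma for discarding finitely many coordinates, and on the Hamming ball argument of Brin and Katok \cite{BK}. We neither use nor reprove any of these. Our replacement is the following statement, in which $S_ng:=\sum_{k=0}^{n-1}g\circ T^k$ and the other notation is recalled in \S\,\ref{se:pre}.

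\begin{thm}\label{thm:partition}
Let $\mu$ be an invariant Borel probability measure of a TDS $(X,T)$, and let $\delta>0$ and $a<h_\mu(T)$. There are a finite partition $\alpha$ with $\mu(\partial\alpha)=0$ and a measurable partition $\xi$ such that the following hold.
\begin{enumerate}
\item $H_\mu(\alpha|\xi)\ge a$, and $\xi(x)\subset W^u_\delta(x,T)$ for every $x\in X$.
\item Let $I=I_\mu(\alpha|\xi)$ and let $(\mu_x)$ be the disintegration of $\mu$ over $\xi$. For $\mu$-a.e.\ $x$,
\begin{equation}\label{eq:key}
\int_A e^{S_nI}\dif\mu_x\le1\qquad\text{for all }n\ge1\text{ and }A\in\alpha_0^{n-1}.
\end{equation}
\end{enumerate}
\end{thm}

Inequality \eqref{eq:key} has no error term and involves Birkhoff sums of a single function. It shows at once that the part of $A$ on which $S_nI\ge t$ has $\mu_x$-measure at most $e^{-t}$. The logarithm of the number of atoms $A$ that meet a Bowen ball is also bounded by a Birkhoff sum. The ergodic theorem therefore yields the mass estimate needed for \eqref{eq:main} directly.

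Let us indicate the sources of the ideas. The partition $\xi$ comes from the construction of Rokhlin and Sinai \cite{RS,Pa}, which Blanchard, Host and Ruette \cite{BHR} used to produce asymptotic pairs and which is also used in \cite{FGHL}. We need only a light version, in which the entropy of one partition is controlled, and we prove it in full. Inequality \eqref{eq:key} is a likelihood ratio bound, of the kind that Algoet and Cover \cite{AC} used to prove the Shannon--McMillan--Breiman theorem. Counting the atoms met by a small set one step at a time goes back to Bowen \cite{Bo}, Misiurewicz \cite{Mi} and Ruelle \cite{Ru}. As in \cite{FGHL}, we compare metric balls with Bowen balls by means of Kifer's subadditive sequence \cite{Kif}, and we finish with the mass distribution principle. Our contribution is the shortcut through \eqref{eq:key} and the product count.

For the relation between entropy, exponents and dimension under higher smoothness, see \cite{LY}. For the size of stable sets in topological settings, see \cite{FHYZ,HXY,HZ}. Liu, Ma and Zhou \cite{LMZ} recently extended the dimension bound to random systems, again by way of a conditional Shannon--McMillan--Breiman theorem and a local entropy formula.

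In \S\,\ref{se:pre} we list the textbook facts that we use. Theorem~\ref{thm:partition} is proved in \S\,\ref{se:partition}, and Theorem~\ref{thm:TDS} in \S\,\ref{se:dim}.

\section{Preliminaries}\label{se:pre}

From now on $(X,T)$ is a TDS and $\mu$ is a $T$-invariant Borel probability measure. The \emph{Bowen balls} are the open sets
\[
B_n(x,r):=\{y\in X: d(T^kx,T^ky)<r\text{ for }0\le k<n\}.
\]

\subsection{Ergodic theorems}
A sequence of functions $\phi_n$ is \emph{subadditive} if $\phi_{m+n}\le\phi_m+\phi_n\circ T^m$ for all $m,n\ge1$. Suppose also that the $\phi_n$ are nonnegative and integrable and that $\mu$ is ergodic. Kingman's theorem \cite{Kin} then states that
\[
\lim_{n\to\infty}\frac{\phi_n(x)}n=\lim_{n\to\infty}\frac1n\int\phi_n\dif\mu=\inf_{n\ge1}\frac1n\int\phi_n\dif\mu,\quad\mu\text{-a.e. }x.
\]
For $\phi_n=S_ng$ this is Birkhoff's theorem.

\subsection{Measurable partitions and disintegration}
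All partitions consist of Borel sets. We write $\alpha(x)$ for the atom of $\alpha$ containing $x$. For finite $\alpha$, we write $\diam\alpha$ for the largest diameter of an atom and $\partial\alpha$ for the union of the boundaries of the atoms.

A \emph{measurable partition} is a join $\xi=\bigvee_j\alpha_j$ of countably many finite partitions. The same letter denotes the $\sigma$-algebra generated by the $\alpha_j$, and $\prec$ denotes inclusion of $\sigma$-algebras. The \emph{disintegration} of $\mu$ over $\xi$ \cite[Theorem 5.14]{EW} is a family of Borel probability measures $\mu_x$ such that, for each Borel function $g\ge0$,
\begin{equation}\label{eq:dis}
\mu_x(\xi(x))=1\quad\text{and}\quad\int g\dif\mu_x=\E(g|\xi)(x),\quad\mu\text{-a.e. }x.
\end{equation}

\subsection{Measure theoretic entropy}
For a finite partition $\alpha$, put $\alpha_m^n:=\bigvee_{k=m}^nT^{-k}\alpha$ (the trivial partition if $n<m$) and $\alpha^-:=\bigvee_{k\ge1}T^k\alpha$. Let $\mscc$ be a $\sigma$-algebra of Borel sets. For $A\in\alpha$, let $p_A$ be a $\mscc$-measurable version of $\E(1_A|\mscc)$ with values in $[0,1]$, redefined to be $1$ where it vanishes. The change affects only a null subset of $A$. The \emph{conditional information} and the \emph{conditional entropy} are
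\[
I_\mu(\alpha|\mscc):=-\sum_{A\in\alpha}1_A\log p_A\,,\qquad
H_\mu(\alpha|\mscc):=\int I_\mu(\alpha|\mscc)\dif\mu\le\log\#\alpha .
\]
A trivial $\mscc$ is omitted from the notation. We use the following facts about finite partitions; see \cite[Chapters 4 and 8]{Wa}.
\begin{enumerate}
\item[(E1)] $H_\mu(\alpha\vee\beta|\mscc)=H_\mu(\alpha|\mscc)+H_\mu(\beta|\alpha\vee\mscc)$ and $H_\mu(T\alpha|T\mscc)=H_\mu(\alpha|\mscc)$.
\item[(E2)] $H_\mu(\alpha|\mscc)$ is nonincreasing in $\mscc$. If $\mscc_1\prec\mscc_2\prec\cdots$ generate $\mscc$, then $H_\mu(\alpha|\mscc_j)\to H_\mu(\alpha|\mscc)$.
\item[(E3)] $h_\mu(T,\alpha):=\lim_n\frac1nH_\mu(\alpha_0^{n-1})=H_\mu(\alpha|\alpha^-)$.
\item[(E4)] There are finite partitions $\beta_j$ with $\mu(\partial\beta_j)=0$ and $\diam\beta_j\to0$. For any such sequence, $h_\mu(T,\beta_j)\to h_\mu(T)\in[0,\infty]$.
\end{enumerate}
Iterating (E1) gives
\begin{equation}\label{eq:chain}
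H_\mu(\gamma_0^{n-1}|\mscc)=\sum_{k=0}^{n-1}H_\mu\big(\gamma\,\big|\,\gamma_{-k}^{-1}\vee T^k\mscc\big)
\end{equation}
for every finite $\gamma$. In particular $H_\mu(\gamma_0^{n-1}|\gamma^-)=nH_\mu(\gamma|\gamma^-)=nh_\mu(T,\gamma)$. Also, if $\alpha\prec\gamma$ are finite and $\mscc\prec\mscd$, then
\begin{equation}\label{eq:drop}
H_\mu(\alpha|\mscc)-H_\mu(\alpha|\mscd)\le H_\mu(\gamma|\mscc)-H_\mu(\gamma|\mscd),
\end{equation}
because the right side minus the left side equals $H_\mu(\gamma|\alpha\vee\mscc)-H_\mu(\gamma|\alpha\vee\mscd)\ge0$.

\section{A measurable partition subordinate to local unstable sets}\label{se:partition}

In \S\,\ref{subse:key} we show that \eqref{eq:key} holds whenever $\alpha\vee\xi\prec T^{-1}\xi$. In \S\,\ref{subse:xi} we construct $\alpha$ and $\xi$ and prove Theorem~\ref{thm:partition}.

\subsection{An inequality for the information function}\label{subse:key}

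\begin{prop}\label{prop:key}
Let $\alpha$ be a finite partition and $\xi$ a measurable partition with $\alpha\vee\xi\prec T^{-1}\xi$. Put $I=I_\mu(\alpha|\xi)$. Then for all $n\ge1$ and $A\in\alpha_0^{n-1}$,
\[
\E\big(1_Ae^{S_nI}\,\big|\,\xi\big)\le1\quad\mu\text{-a.e.}
\]
\end{prop}

\begin{proof}
For $n=1$ the left side is $\E(1_A|\xi)/p_A\le1$. Assume the claim for $n$. An atom of $\alpha_0^n$ has the form $A=A'\cap T^{-1}A''$ with $A'\in\alpha$ and $A''\in\alpha_0^{n-1}$, so
\[
1_Ae^{S_{n+1}I}=u\cdot(v\circ T),\quad\text{where }u=1_{A'}e^{I}\text{ and }v=1_{A''}e^{S_nI}.
\]
The function $u$ is measurable for $\alpha\vee\xi$, hence for $T^{-1}\xi$. By invariance of $\mu$ and the induction hypothesis,
\[
\E\big(u\cdot(v\circ T)\,\big|\,T^{-1}\xi\big)=u\cdot\big(\E(v|\xi)\circ T\big)\le u.
\]
Now condition on $\xi\prec T^{-1}\xi$ and apply the case $n=1$.
\end{proof}

\subsection{Construction of $\xi$}\label{subse:xi}
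The next lemma is classical (see \cite{RS,Pa}). It says that knowing the sufficiently remote past of one more partition costs little entropy.

\begin{lem}\label{lem:remote}
Let $\alpha\prec\gamma$ and $\beta$ be finite partitions, and suppose that $H_\mu(\alpha|\gamma^-)>a$. Then $H_\mu\big(\alpha|(\gamma\vee T^k\beta)^-\big)>a$ for some $k\ge0$.
\end{lem}

\begin{proof}
Put $\eta=\gamma\vee\beta$ and $\mscd_k=(\gamma\vee T^k\beta)^-=\gamma_{-k}^{-1}\vee T^k\eta^-$. Using \eqref{eq:drop}, then \eqref{eq:chain}, then \eqref{eq:drop} again, we obtain
\begin{align*}
\sum_{k=0}^{n-1}\big(H_\mu(\alpha|\gamma^-)-H_\mu(\alpha|\mscd_k)\big)
&\le\sum_{k=0}^{n-1}\big(H_\mu(\gamma|\gamma^-)-H_\mu(\gamma|\mscd_k)\big)\\
&=H_\mu(\gamma_0^{n-1}|\gamma^-)-H_\mu(\gamma_0^{n-1}|\eta^-)\\
&\le H_\mu(\eta_0^{n-1}|\gamma^-)-H_\mu(\eta_0^{n-1}|\eta^-)\\
&\le H_\mu(\eta_0^{n-1})-nh_\mu(T,\eta)=o(n).
\end{align*}
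Hence some term of the first sum is smaller than $H_\mu(\alpha|\gamma^-)-a$ when $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Take $(\beta_j)_{j\ge0}$ as in (E4). After discarding finitely many terms, we may assume that $\diam\beta_0\le\delta$ and $h_\mu(T,\beta_0)>a$. Let $\alpha=T^{-1}\beta_0$. Then $\mu(\partial\alpha)=0$ and $H_\mu(\alpha|\alpha^-)=h_\mu(T,\beta_0)>a$. Starting from $\gamma_0=\alpha$, Lemma~\ref{lem:remote} gives integers $k_j\ge0$ and finite partitions
\[
\gamma_j=\gamma_{j-1}\vee T^{k_j}\beta_j\quad\text{with}\quad H_\mu(\alpha|\gamma_j^-)>a,\qquad j\ge1.
\]
Define $\xi=\bigvee_{j\ge0}\gamma_j^-$. By (E2), $H_\mu(\alpha|\xi)\ge a$.

Put $k_0=-1$. For every $j\ge0$ and $n>k_j$, the partition $\xi$ refines $T^n\beta_j$. Hence
\[
d(T^{-n}x,T^{-n}y)\le\diam\beta_j\qquad\text{whenever }y\in\xi(x)\text{ and }n>k_j .
\]
Taking $j=0$, and then letting $j\to\infty$, we get $\xi(x)\subset W^u_\delta(x,T)$. This proves (1).

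Finally, $T^{-1}\xi=\bigvee_j(\gamma_j\vee\gamma_j^-)\succ\alpha\vee\xi$. There are only countably many pairs $(n,A)$, so (2) follows from Proposition~\ref{prop:key} and \eqref{eq:dis}.
\end{proof}

\section{Lower bound for the Hausdorff dimension}\label{se:dim}

In \S\,\ref{subse:exp} and \S\,\ref{subse:proof} we work under the hypotheses of Theorem~\ref{thm:TDS}. In \S\,\ref{subse:Banach} we check \eqref{eq:Lip} for $C^1$ maps of Banach spaces.

\subsection{On the maximal Lyapunov exponent}\label{subse:exp}
Consider the functions introduced by Kifer \cite{Kif}:
\[
\phi_n^r(x):=\log^+\sup_{y\in B_n(x,r)\setminus\{x\}}\frac{d(T^nx,T^ny)}{d(x,y)}\,.
\]
For fixed $y$, the condition $y\in B_n(x,r)\setminus\{x\}$ is open in $x$ and the quotient is continuous there. So $\phi_n^r$ is lower semicontinuous, and in particular Borel.

\begin{lem}\label{lem:exp}
The limit \eqref{eq:chi} exists and is finite. If $\lambda>\chi_\mu(T)$, then for every sufficiently small $r>0$,
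\[
\sup_{n\ge1}\big(\phi_n^r(x)-n\lambda\big)<\infty,\quad\mu\text{-a.e. }x.
\]
\end{lem}

\begin{proof}
If $y\in B_{m+n}(x,r)\setminus\{x\}$, then $y\in B_m(x,r)$ and $T^my\in B_n(T^mx,r)\setminus\{T^mx\}$. Hence $(\phi_n^r)_n$ is subadditive. For $r\le r_0$ it follows that $\phi_n^r\le S_n\phi_1^{r_0}$, which is integrable by \eqref{eq:Lip}. For fixed $n$, the sets $B_n(x,r)$ form a neighborhood base at $x$, so $\phi_n^r\searrow\log^+\mcll_n$ as $r\searrow0$. Thus the functions $\log^+\mcll_n$ are integrable and subadditive, which gives the first assertion.

Choose $m$ with $\int\log^+\mcll_m\dif\mu<m\lambda$. By dominated convergence, $\int\phi_m^r\dif\mu<m\lambda$ for all small $r$. For such $r$, Kingman's theorem gives $\lim_n\phi_n^r/n<\lambda$ almost everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:TDS}}\label{subse:proof}
Fix $\delta>0$, $0<b<h_\mu(T)$ and $\lambda>\chi_\mu(T)$, and put $s=b/\lambda$. It suffices to prove that $\dim_HW^u_\delta(x,T)\ge s$ for $\mu$-a.e.\ $x$. Indeed, \eqref{eq:main} then follows by letting $b\nearrow h_\mu(T)$ and $\lambda\searrow\chi_\mu(T)$ along sequences.

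Choose $\epsilon>0$ with $a:=b+2\epsilon<h_\mu(T)$, and let $\alpha$, $\xi$, $I$ and $\mu_x$ be given by Theorem~\ref{thm:partition}. Let $N_r(z)$ be the number of atoms of $\alpha$ that meet $B(z,r)$. This is a lower semicontinuous function with $1\le N_r\le\#\alpha$. If $z\notin\partial\alpha$, then $N_r(z)=1$ for small $r$. By dominated convergence, we can fix $r>0$ so small that $\int\log N_r\dif\mu<\epsilon$ and the conclusion of Lemma~\ref{lem:exp} holds.

For an integer $C\ge1$, let $G_C$ be the Borel set of points $z$ such that, for all $n\ge1$,
\begin{equation}\label{eq:good}
S_nI(z)\ge n(b+\epsilon)-C,\qquad S_n(\log N_r)(z)\le n\epsilon+C,\qquad\phi_n^r(z)\le n\lambda+C.
\end{equation}
Since $\int I\dif\mu\ge a>b+\epsilon$, Birkhoff's theorem and Lemma~\ref{lem:exp} show that $\mu(\bigcup_CG_C)=1$. By \eqref{eq:dis}, for $\mu$-a.e.\ $x$ there is therefore a $C$ such that
\[
E:=\xi(x)\cap G_C\subset W^u_\delta(x,T)\quad\text{satisfies}\quad\mu_x(E)>0.
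\]
Fix such $x$ and $C$, with $x$ also satisfying \eqref{eq:key}. Let $z\in E$ and $n\ge1$. We use the three inequalities in \eqref{eq:good} in turn.

By the first inequality and \eqref{eq:key}, every $A\in\alpha_0^{n-1}$ satisfies
\[
\mu_x(E\cap A)\le e^{C-n(b+\epsilon)}.
\]

If $y\in B_n(z,r)$ and $0\le k<n$, then the atom $\alpha(T^ky)$ meets $B(T^kz,r)$. By the second inequality, the number of atoms of $\alpha_0^{n-1}$ that meet $B_n(z,r)$ is thus at most
\[
\prod_{k=0}^{n-1}N_r(T^kz)\le e^{C+n\epsilon}.
\]

Put $\rho_n=re^{-C-n\lambda}$ and let $y\in B(z,\rho_n)$. Then $y\in B_1(z,r)$. If $y\in B_k(z,r)$ and $1\le k<n$, the third inequality gives $d(T^ky,T^kz)\le e^{C+k\lambda}d(y,z)<r$, so $y\in B_{k+1}(z,r)$. By induction, $B(z,\rho_n)\subset B_n(z,r)$.

Together, these three facts give
\begin{equation}\label{eq:mass}
\mu_x\big(E\cap B(z,\rho_n)\big)\le e^{2C-nb}=K\rho_{n+1}^{\,s}\qquad\text{for all }z\in E,\ n\ge1,
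\end{equation}
where $K=e^{2C+b}(e^C/r)^s$.

We conclude by the mass distribution argument. A set $U\subset E$ with $\rho_{n+1}\le\diam U<\rho_n$ lies in $E\cap B(z,\rho_n)$ for any $z\in U$. By \eqref{eq:mass}, its outer $\mu_x$-measure is at most $K(\diam U)^s$. This bound also holds for single points of $E$, by letting $n\to\infty$ in \eqref{eq:mass}. Hence every countable cover of $E$ by subsets $U_i$ of diameter less than $\rho_1$ satisfies
\[
\sum_i(\diam U_i)^s\ge\mu_x(E)/K>0.
\]
Therefore $\dim_HW^u_\delta(x,T)\ge\dim_HE\ge s$. \qed

\subsection{On infinite dimensional $C^1$ systems}\label{subse:Banach}
The application in \cite[\S\,4.3]{FGHL} follows as it does there. Let $f$ be a $C^1$ map from an open subset $V$ of a Banach space into that space, and suppose that $f$ restricts to a homeomorphism $T$ of a compact set $X\subset V$. Take $L>\max_X\|\Dif f\|$. The open set $\{y\in V:\|\Dif f(y)\|<L\}$ contains the $r_0$-neighborhood of $X$ for some $r_0>0$. By the mean value inequality, the supremum in \eqref{eq:Lip} is at most $L$. So \eqref{eq:main} holds for every ergodic measure of $T$ with positive entropy.

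\begin{thebibliography}{99}

\bibitem{AC} P. H. Algoet and T. M. Cover, \emph{A sandwich proof of the Shannon--McMillan--Breiman theorem}, Ann. Probab. \textbf{16} (1988), 899--909.

\bibitem{BHR} F. Blanchard, B. Host and S. Ruette, \emph{Asymptotic pairs in positive-entropy systems}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 671--686.

\bibitem{BCS} C. Bonatti, S. Crovisier and K. Shinohara, \emph{The $C^{1+\alpha}$ hypothesis in Pesin theory revisited}, J. Mod. Dyn. \textbf{7} (2013), 605--618.

\bibitem{Bo} R. Bowen, \emph{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. \textbf{184} (1973), 125--136.

\bibitem{BK} M. Brin and A. Katok, \emph{On local entropy}, in Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 30--38.

\bibitem{EW} M. Einsiedler and T. Ward, \emph{Ergodic Theory with a View towards Number Theory}, Grad. Texts in Math. 259, Springer, 2011.

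\bibitem{FHYZ} C. Fang, W. Huang, Y. Yi and P. Zhang, \emph{Dimensions of stable sets and scrambled sets in positive finite entropy systems}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 599--628.

\bibitem{FGHL} S. Feng, R. Gao, W. Huang and Z. Lian, \emph{Local stable and unstable sets for positive entropy $C^1$ dynamical systems}, Sci. China Math. \textbf{65} (2022); arXiv:1808.10156. Numbering follows the arXiv text.

\bibitem{HZ} X. He and G. Zhang, \emph{Dimensional entropy of amenable group actions over stable sets and fibres}, arXiv:2606.28681.

\bibitem{HXY} W. Huang, L. Xu and Y. Yi, \emph{Asymptotic pairs, stable sets and chaos in positive entropy systems}, J. Funct. Anal. \textbf{268} (2015), 824--846.

\bibitem{Kif} Y. Kifer, \emph{Characteristic exponents of dynamical systems in metric spaces}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 119--127.

\bibitem{Kin} J. F. C. Kingman, \emph{The ergodic theory of subadditive stochastic processes}, J. Roy. Statist. Soc. Ser. B \textbf{30} (1968), 499--510.

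\bibitem{LY} F. Ledrappier and L.-S. Young, \emph{The metric entropy of diffeomorphisms. Part II: Relations between entropy, exponents and dimension}, Ann. of Math. (2) \textbf{122} (1985), 540--574.

\bibitem{LMZ} X. Liu, X. Ma and X. Zhou, \emph{Local stable and unstable sets for random dynamical systems}, arXiv:2606.23381.

\bibitem{Mi} M. Misiurewicz, \emph{A short proof of the variational principle for a $\mathbb{Z}_+^N$ action on a compact space}, Ast\'erisque \textbf{40} (1976), 147--157.

\bibitem{Pa} W. Parry, \emph{Entropy and Generators in Ergodic Theory}, Benjamin, 1969.

\bibitem{Pe} Ya. B. Pesin, \emph{Families of invariant manifolds corresponding to nonzero characteristic exponents}, Math. USSR-Izv. \textbf{10} (1976), 1261--1305.

\bibitem{Pu} C. Pugh, \emph{The $C^{1+\alpha}$ hypothesis in Pesin theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{59} (1984), 143--161.

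\bibitem{RS} V. A. Rokhlin and Ya. G. Sinai, \emph{Construction and properties of invariant measurable partitions}, Dokl. Akad. Nauk SSSR \textbf{141} (1961), 1038--1041.

\bibitem{Ru} D. Ruelle, \emph{An inequality for the entropy of differentiable maps}, Bol. Soc. Brasil. Mat. \textbf{9} (1978), 83--87.

\bibitem{Wa} P. Walters, \emph{An Introduction to Ergodic Theory}, Grad. Texts in Math. 79, Springer, 1982.

\end{thebibliography}

\end{document}
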